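# Weakly inner automorphisms and spectral gap beyond full factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Marrakchi's spectral gap theorem from full factors to all non-McDuff factors, and show that their weakly inner automorphisms are approximately inner. For an arbitrary factor, an automorphism is weakly inner if and only if it or its inverse is a pointwise strong limit of inner automorphisms. We determine exactly which factors of type $\mathrm{III}_\lambda$, $0<\lambda\le1$, satisfy Connes' conjectured description of the approximately inner automorphisms. We also give type $\mathrm{III}_0$ counterexamples with any prescribed flow of weights.

## 1. Introduction

Throughout, $M$ is a $\sigma$-finite factor and $H=L^2(M)$. We write $\ell(x),r(y)$ for the left and right multiplications on $H$, and $A$ for the C\*-algebra they generate.

An automorphism $\theta$ is *weakly inner* if $\ell(x)r(y)\mapsto \ell(\theta(x))r(y)$ extends to an automorphism of $A$. These automorphisms form a group $W(M)$. It contains the group $\overline{\mathrm{Inn}}(M)$ of *approximately inner* automorphisms, where the closure is taken for pointwise norm convergence on $M_*$.

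A bounded net $(x_i)$ in $M$ is *centralizing* if $\|[x_i,\chi]\|\to0$ for all $\chi\in M_*$, or equivalently $\|[x_i,\zeta]\|\to0$ for all $\zeta\in H$. The factor is *full* if all centralizing nets are asymptotically scalar. It is *McDuff* if there are centralizing nets $(x_i),(y_i)$ such that $[x_i,y_i]$ does not tend to $0$ strongly. For separable predual, this means $M\cong M\bar\otimes R$ with $R$ the hyperfinite $\mathrm{II}_1$ factor [C75]. We write $R_\lambda$ for the injective factor of type $\mathrm{III}_\lambda$, with $R_1=R_\infty$.

### Previous results

For $\mathrm{II}_1$ factors, Connes [C76] proved that $M$ is full if and only if $A$ contains the compact operators, and that $W(M)=\overline{\mathrm{Inn}}(M)$. He conjectured [C85, Section IV] that in general

$$\overline{\mathrm{Inn}}(M)=W(M)\cap\ker(\mathrm{mod}),\tag{C}$$

where $\mathrm{mod}$ is the Connes–Takesaki module. This holds for injective factors [KST]. Marrakchi [M20] proved the following.

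* A factor of any type is full if and only if $A$ contains the compact operators. In that case every weakly inner automorphism is inner. A bimodule form of this result appears in [BMO].
* (C) holds if $M$ is of type $\mathrm{III}_\lambda$, $0<\lambda\le1$, and $M\cong M\bar\otimes R_\lambda$.
* (C) fails for some factors of each of these types. The existence of type $\mathrm{III}_0$ counterexamples was left open.

To my knowledge these are the best previous results on these questions. The conjecture is also studied in [GB]. The other subject of [M20], the bicentralizer problem, has since been solved by Houdayer and Marrakchi [HM]. We do not use that solution.

### New results

**Theorem 1.** *Let $M$ be a factor that is not McDuff.*

*(a) Every weakly inner automorphism of $M$ is approximately inner.*

*(b) Let $\varphi$ be a faithful normal state and $\xi=\varphi^{1/2}$. For every self-adjoint $T\in B(H)$,*
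$$\inf\{\langle a\xi,\xi\rangle: a=a^*\in A,\ a\ge T\}=\sup_{(x_i)}\ \limsup_i\,\langle Tx_i\xi,x_i\xi\rangle ,$$
*where the supremum is over bounded centralizing nets with $\|x_i\xi\|=1$.*

*(c) Every bounded net with $[x_i,a]\to0$ $*$-strongly for all $a\in M$ is centralizing.*

Part (b) contains the compact operator theorem of [M20]. Suppose $M$ is full and $T$ is the projection onto $\xi^\perp$. The right side is $0$, so some $a\in A$ satisfies $a\ge T$ and $\langle a\xi,\xi\rangle<1/2$. Its essential spectrum lies in $[1,\infty)$, so functional calculus gives a nonzero compact operator in $A$. Since $A$ is irreducible, it contains all of them.

The next theorem extends Connes' characterization to all factors, with no stabilization.

**Theorem 2.** *An automorphism $\theta$ of an arbitrary factor is weakly inner if and only if $\theta$ or $\theta^{-1}$ is a pointwise strong limit of a net of inner automorphisms.*

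The alternative is necessary, even in type III (Section 7).

**Theorem 3.** *Consider factors with separable predual.*

*(a) A factor $M$ of type $\mathrm{III}_\lambda$, $0<\lambda\le1$, satisfies (C) if and only if $M\not\cong M\bar\otimes R$ or $M\cong M\bar\otimes R_\lambda$.*

*(b) Every properly ergodic flow is the flow of weights of a type $\mathrm{III}_0$ factor for which (C) fails.*

**Corollary 4.** *Let $M_1$ be a non-McDuff factor and $M_2$ any factor. Then $\theta_1\otimes\theta_2$ is approximately inner if and only if $\theta_1$ and $\theta_2$ are. For separable preduals and $0<\lambda\le1$, the factor $M_1\bar\otimes M_2$ absorbs $R_\lambda$ if and only if $M_2$ does.*

The first assertion was known for $\mathrm{II}_1$ factors [C76] and for full $M_1$ [HMV].

### Method and credit

We attach to $\theta$ a compact set of ranks in $[0,\infty]$. Finite ranks are a version of the approximate innerness of rank $r$ of Masuda and Tomatsu [MT]. The main new point is the treatment of the ranks $0$ and $\infty$. We show that they are still implemented by unitaries, on one side, and that they force the McDuff property.

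The modular averaging in Lemma 3.1 comes from [M20]. Random sums followed by comparison of projections go back to Haagerup [H89]. For bounded implementation of binormal states in the semifinite case, see [M25]. The slicing inequality is due to Connes and Størmer [C76, CS]. The passage from a local to a global McDuff property is modelled on [M18].

## 2. Preliminaries and the rank set

We regard $H$ as an $M$-bimodule and write $\zeta^*=J\zeta$. The standard implementation of $\theta$ is denoted $\zeta\mapsto\theta(\zeta)$. We put $\omega_\eta=\langle\,\cdot\,\eta,\eta\rangle$. The *marginals* of a state on $A$ or $B(H)$ are its compositions with $\ell$ and $r$. We pass to subnets freely. The symbol $\approx$ means that the difference tends to $0$ in norm.

We use three standard facts.

**(F1)** Suppose two states on $A$ have the same normal marginals and agree on $\ell(x)r(y)$ for $x,y$ in strongly dense $*$-subalgebras. Then they are equal, by Kaplansky density and Cauchy–Schwarz.

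**(F2)** Suppose normal states on $B(H)$ converge weak\* to a state with normal marginals. By Mazur's lemma, suitable convex combinations of tails have the same limit and have norm convergent marginals.

**(F3)** Let $N$ be a von Neumann algebra, $y=y^*\in N$ and $Z\in L^2(N)$. If $f$ is 1-Lipschitz, then $\|[f(y),Z]\|\le\|[y,Z]\|$. For $f_t(s)=\operatorname{sign}(s)1_{\{s^2>t\}}$,
$$\int_0^\infty\|f_t(y)Z\|^2dt=\|yZ\|^2,\qquad \int_0^\infty\|[f_t(y),Z]\|^2dt\le\|[y,Z]\|\,(\|yZ\|+\|Zy\|).$$

To prove (F3), integrate against the joint spectral measure of $\ell(y),r(y)$ in $Z$, using $\int|f_t(s)-f_t(s')|^2dt\le|s-s'|(|s|+|s'|)$. We also apply (F3) to expressions $\zeta x-x\zeta'$ with $\zeta,\zeta'$ self-adjoint and $x$ arbitrary, by taking $y=\begin{pmatrix}0&x\\x^*&0\end{pmatrix}$ and $Z=\operatorname{diag}(\zeta,\zeta')$.

Fix a faithful normal state $\varphi$ and put $\xi=\varphi^{1/2}$.

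**Lemma 2.1.** *An automorphism $\theta$ is weakly inner if and only if $\omega_\theta(\ell(x)r(y))=\langle\theta(x)\xi y,\xi\rangle$ defines a state on $A$. This state is then pure.*

*Proof.* Necessity is clear. If $\omega_\theta$ is a state, its GNS representation is $\ell(x)r(y)\mapsto\ell(\theta(x))r(y)$, which is irreducible. In particular,
$$\Big\|\sum\ell(\theta(x_k))r(y_k)\Big\|\le\Big\|\sum\ell(x_k)r(y_k)\Big\|.$$
Conjugating by $J$, and then by the implementation of $\theta^{-1}$, gives the same inequality for $\theta^{-1}$. So equality holds. ∎

For $0<\lambda<\infty$, a *$\lambda$-intertwiner* for $\theta$ is a bounded net $(x_i)$ in $M$ with
$$\|\zeta x_i-\lambda^{1/2}x_i\theta(\zeta)\|\to0\qquad(\zeta\in H).$$
The following properties are immediate.

* The $1$-intertwiners for $\mathrm{id}$ are the centralizing nets.
* $(x_i^*)$ is a $\lambda^{-1}$-intertwiner for $\theta^{-1}$.
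* If $(y_j)$ is a $\mu$-intertwiner for $\theta'$, then $(x_iy_j)$ is a $\lambda\mu$-intertwiner for $\theta'\theta$.
* $ax_i-x_i\theta(a)\to0$ strongly for all $a\in M$.

In particular, the weak cluster points of $x_i^*x_i$ are scalars. If $x_i$ does not tend to $0$ strongly, a rescaled subnet is therefore *normalized*, meaning that $x_i^*x_i\to1$ weakly. Then $x_i^*ax_i\to\theta(a)$ weakly for all $a$.

**Definition.** The *rank set* $\Lambda(\theta)\subset[0,\infty]$ is defined as follows.

* A number $\lambda\in(0,\infty)$ belongs to it if $\theta$ has a normalized $\lambda$-intertwiner.
* $0\in\Lambda(\theta)$ if there is a net of finite families $(a_k)$ in $M$ with $\sum a_k^*a_k\le1$, $\|\sum a_ka_k^*\|\to0$, and $\sum a_k^*xa_k\to\theta(x)$ weakly for all $x\in M$.
* $\infty\in\Lambda(\theta)$ if $0\in\Lambda(\theta^{-1})$.

Thus $\Lambda(\theta^{-1})=\Lambda(\theta)^{-1}$. Put $\Lambda(M)=\Lambda(\mathrm{id})$ and $G(M)=\Lambda(M)\cap(0,\infty)$.

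**Theorem 2.2.**

1. *$\Lambda(\theta)$ is closed. It is nonempty if and only if $\theta\in W(M)$.*
2. *$\theta$ is approximately inner if and only if $1\in\Lambda(\theta)$. It is a pointwise strong limit of inner automorphisms if and only if $\Lambda(\theta)$ meets $[0,1]$.*
3. *$G(M)$ is a closed subgroup of $\mathbb R_+^*$. If $\Lambda(M)=\{1\}$, no $\Lambda(\theta)$ contains $0$ or $\infty$. Otherwise $0,\infty\in\Lambda(\theta)$ for all $\theta\in W(M)$.*
4. *Unless $\Lambda(M)=\{0,1,\infty\}$, the map $\theta\mapsto\Lambda(\theta)\cap(0,\infty)$ is a homomorphism $W(M)\to\mathbb R_+^*/G(M)$ with kernel $\overline{\mathrm{Inn}}(M)$.*

Theorem 2 follows from parts 1 and 2. We prove Theorem 2.2 in the next two sections.

## 3. From states to families of operators

Fix $\theta\in W(M)$. Put $\psi=\varphi\circ\theta$ and $\xi'=\psi^{1/2}$, so that $\theta(\xi')=\xi$. The marginals of $\omega_\theta$ are $\psi$ and $\varphi$. Let $\Delta=\Delta_{\psi,\varphi}$ be the relative modular operator and $X=\log\Delta$. Thus $\Delta^{1/2}a\xi=\xi'a$, and $M\xi$ is a core for $\Delta^{1/2}$.

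Call a net of unit vectors $(\eta_i)$ *$\theta$-central* if $\omega_{\eta_i}\to\omega_\theta$ on $A$. Consider the directed cone
$$C_\theta=\{c\in A_+:\omega_\theta(c)=0\}.$$
By purity, $\omega_\theta$ is the only state vanishing on $C_\theta$. Hence unit vectors $(\eta_c)_{c\in C_\theta}$ with $\langle c\eta_c,\eta_c\rangle<1$ form a $\theta$-central net.

Let $\Lambda_\varphi(\theta)$ be the set of $\lambda\in[0,\infty]$ for which there are a $\theta$-central net $(\eta_i)$ and numbers $\lambda_i\in(0,\infty)$ with
$$\lambda_i\to\lambda,\qquad\|(\lambda_i^{-1/2}\Delta^{1/2}-1)\eta_i\|\to0.\tag{3.1}$$
This set is closed, by a diagonal argument. In (3.1) we may arrange that $\eta_i\in M\xi$. Alternatively, by cutting with spectral projections, we may arrange that the $X$-spectral support of $\eta_i$ lies within $\delta_i\to0$ of $\log\lambda_i$.

The map $J$ takes $\theta$-central nets for $\varphi$ to $\theta^{-1}$-central nets for $\psi$, and $J\Delta_{\psi,\varphi}J=\Delta_{\varphi,\psi}^{-1}$. Therefore
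$$\Lambda_\psi(\theta^{-1})=\Lambda_\varphi(\theta)^{-1}.\tag{3.2}$$

For a state $\Psi$ on $B(H)$, let $\nu_\Psi$ be the probability measure on $[0,\infty]$ with $\int f\,d\nu_\Psi=\Psi(f(\Delta))$ for continuous $f$.

**Lemma 3.1.** *If $\Psi$ extends $\omega_\theta$, then $\operatorname{supp}\nu_\Psi\subset\Lambda_\varphi(\theta)$. In particular, $\Lambda_\varphi(\theta)\ne\emptyset$.*

*Proof.* Take $\delta>0$ and a real $\chi\in C_c^\infty(-\delta,\delta)$ with $\int\chi^2=1$. By Plancherel's theorem there is a probability measure $m$ on $\mathbb R$ such that
$$E(T):=\int\chi(X-s)T\chi(X-s)\,ds=\int\Delta^{it}T\Delta^{-it}\,dm(t).$$
The state $\Psi\circ E$ has marginals $\psi,\varphi$. Since $\omega_\theta$ is invariant under $\operatorname{Ad}\Delta^{it}$, the two states agree on $\ell(x)r(y)$ whenever $x$ and $y$ have norm continuous orbits under $\sigma^\psi$ and $\sigma^\varphi$. By (F1), $\Psi\circ E$ extends $\omega_\theta$.

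Let $V$ be a neighbourhood of $\lambda\in\operatorname{supp}\nu_\Psi$. Choose a continuous $f$ supported in $V$ with $0\le f\le1$ and $\int f\,d\nu_\Psi>0$. For $c\in C_\theta$ we get $\Psi(E(f(\Delta)-c))>0$. So for some $s$ there is a unit vector $\eta$ in the range of $\chi(X-s)$ with
$$\langle c\eta,\eta\rangle<\langle f(\Delta)\eta,\eta\rangle\le1 .$$
Its $X$-spectral support lies within $2\delta$ of the logarithm of a point of $V$. Letting $(c,V,\delta)$ vary gives (3.1). ∎

From now on we suppress the net index of a net of finite families.

**Proposition 3.2.** *Let $(\eta_i)$ be $\theta$-central and satisfy (3.1), and suppose $\omega_{\eta_i}\to\Psi$ on $B(H)$. There is a net of finite families $(a_k,\lambda_k)_k$ in $M\times(0,\infty)$, with $\lambda_k\to\lambda$ uniformly in $k$, such that:*

*(a) $\sum a_k^*a_k\le1$ and $\sum\lambda_k^{-1}a_ka_k^*\le1$;*

*(b) $\sum\omega_{a_k\xi}\to\Psi$ on $B(H)$, and $\sum a_k^*xa_k\to\theta(x)$ weakly for all $x\in M$;*

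*(c) $\sum\|\lambda_k^{-1/2}\zeta a_k-a_k\theta(\zeta)\|^2\to0$ for all $\zeta\in H$.*

*Proof.* In this proof, $\approx$ refers to the norm of $\bigoplus_kH$.

By (F2), there are finite families $(\eta_k,\lambda_k)$ with $\sum\|\eta_k\|^2=1$ and $\sum\omega_{\eta_k}\to\Psi$, whose marginals converge in norm to $\psi,\varphi$. Moreover $\lambda_k\to\lambda$ uniformly, and each $\eta_k$ has $X$-spectral support within $\delta$ of $\log\lambda_k$, where $0<\delta\to0$.

Take the polar decompositions of $(\eta_k)$ as a column and as a row, and apply the Powers–Størmer inequality. This gives $b_k,c_k\in M$ with
$$\sum b_k^*b_k\le1,\qquad\sum c_kc_k^*\le1,\qquad b_k\xi\approx\eta_k\approx\xi'c_k .$$
We must combine these two bounds in a single family.

Fix a probability density $p$ whose transform $\hat p(s)=\int p(t)e^{its}dt$ is supported in $[-1,1]$. Put
$$c_k'=\int\sqrt\delta\,p(\sqrt\delta\,t)\,\lambda_k^{-it}\,\sigma_t^\psi(c_k)[D\psi:D\varphi]_t\,dt .$$
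The row $(c_k')$ is an average of contractive rows, so $\sum c_k'c_k'^*\le1$. Also,
$$\xi'c_k'=\hat p\big(\delta^{-1/2}(X-\log\lambda_k)\big)\,\xi'c_k\approx\eta_k .$$
The vector $\xi'c_k'$ has $X$-spectral support within $\sqrt\delta$ of $\log\lambda_k$. Hence
$$\lambda_k^{1/2}c_k'\xi=\lambda_k^{1/2}\Delta^{-1/2}\xi'c_k'\approx\eta_k.$$

Put $d_k=\lambda_k^{1/2}c_k'-b_k$ and $D=\sum d_k^*d_k$, so that $\varphi(D)\to0$. Choose $0<\varepsilon\to0$ with $\varphi(D)\le\varepsilon^4$, and let $e=1_{[0,\varepsilon^2]}(D)$. Then $\varphi(1-e)\le\varepsilon^2$, and the column $(d_ke)$ has norm at most $\varepsilon$. Define
$$a_k=(1+\varepsilon)^{-1}\lambda_k^{1/2}c_k'e=(1+\varepsilon)^{-1}(b_k+d_k)e .$$
These two expressions give the two bounds in (a). They also give
$$a_k\xi\approx b_k\xi\approx\eta_k,\qquad\lambda_k^{-1/2}\xi'a_k\approx\eta_ke\approx\eta_k .$$
This proves the first assertion of (b). The second follows by evaluating on $\ell(x)r(y)$, since $\xi M$ is dense.

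Expanding the square and using (b) gives $xa_k\xi\approx a_k\theta(x)\xi$ for $x\in M$. So (c) holds for $\zeta=x\xi'$. By (a), both $\zeta\mapsto(\lambda_k^{-1/2}\zeta a_k)_k$ and $\zeta\mapsto(a_k\theta(\zeta))_k$ are contractions. Hence (c) extends to all of $H$. ∎

## 4. Random sums and the proof of Theorem 2.2

Let $(a_k)$ be a finite family with $h=\sum a_k^*a_k\le1$ and $\sum a_ka_k^*\le\kappa$. Its *random sum* is $g=\sum z_ka_k$, where the $z_k$ are independent and uniform on the unit circle. Let $g'$ be an independent copy of $g$. Then $\mathbb E\,\omega_{g\xi}=\sum\omega_{a_k\xi}$, and
$$\mathbb E(g^*g-h)^2=\sum_{k\ne l}a_k^*a_la_l^*a_k\le\kappa h,\qquad\mathbb E|g^*g'|^2\le\kappa h.\tag{4.1}$$

Suppose now that $0<\lambda<\infty$ in Proposition 3.2, and denote the net index by $i\in I$. After passing to a subnet, there are numbers $0<\varepsilon_i\to0$ and finite sets $F_i$ of self-adjoint vectors, eventually containing any given self-adjoint vector, such that
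$$\sum_k\operatorname{err}_i(a_k)\le\varepsilon_i,\qquad\text{where }\operatorname{err}_i(x)=\sum_{\zeta\in F_i}\|\lambda^{-1/2}\zeta x-x\theta(\zeta)\|^2 .$$
Fix a cofinal ultrafilter $\mathcal U$ on $I$.

**Lemma 4.1.** *Let $(T_i)_{i\in I}$ be a bounded net of self-adjoint operators on $H$ with $\lim_{\mathcal U}\sum_k\langle T_ia_k\xi,a_k\xi\rangle>0$. Then there is a $\lambda$-intertwiner $(x_i)_{i\in I}$ with $\lim_{\mathcal U}\langle T_ix_i\xi,x_i\xi\rangle>0$.*

*Proof.* Write $g=w|g|$ and put $g_K=w\min(|g|,K)$. We can use one constant $\kappa$ for all large $i$, and (4.1) gives
$$\mathbb E\|(g-g_K)\xi\|^2\le K^{-2}\,\mathbb E\,\varphi(|g|^4)\le(1+\kappa)K^{-2}.$$
So we can fix $K$ with $\lim_{\mathcal U}\mathbb E\langle T_ig_K\xi,g_K\xi\rangle>0$. By (F3), $\mathbb E\operatorname{err}_i(g_K)\le\varepsilon_i$. Hence some value $x_i$ of $g_K$ satisfies
$$\langle T_ix_i\xi,x_i\xi\rangle-\varepsilon_i^{-1/2}\operatorname{err}_i(x_i)\ge\mathbb E\langle T_ig_K\xi,g_K\xi\rangle-\varepsilon_i^{1/2}.$$
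Since $\|x_i\|\le K$, this gives both $\operatorname{err}_i(x_i)\to0$ and the required positivity. ∎

**Proposition 4.2.** *If $\lambda\in\Lambda_\varphi(\theta)\cap(0,1]$, there is a $\lambda$-intertwiner $(v_i)$ of contractions with $v_i^*v_i\to1$ strongly.*

*Proof.* Put $Z_\zeta=\operatorname{diag}(\lambda^{-1/2}\zeta,\theta(\zeta))$. Consider the bounded families $(y_i)_{i\in I}$ in $M_2(M)$ with $\lim_{\mathcal U}\|[y_i,Z_\zeta]\|=0$ for all $\zeta\in H$. Let $\mathcal Q$ be their quotient by the families tending $*$-strongly to $0$ along $\mathcal U$. Exactly as for the asymptotic centralizer [C74], $\mathcal Q$ is a finite von Neumann algebra with faithful normal trace
$$\tau(y)=\lim_{\mathcal U}\langle y_iZ_{\xi'},Z_{\xi'}\rangle .$$

It suffices to show $e_{22}\precsim e_{11}$ in $\mathcal Q$, since a representative of a partial isometry implementing this has a subnet as required. By comparison theory, it suffices to show $\tau(ze_{22})\le\tau(ze_{11})$ for every central projection $z$.

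Represent $z$ by $\operatorname{diag}(p_i,q_i)$ with $p_i,q_i$ self-adjoint contractions. Every $\lambda$-intertwiner $(x_i)_{i\in I}$ defines an element of $e_{11}\mathcal Qe_{22}$, and this element commutes with $z$. Hence $\lim_{\mathcal U}\|p_ix_i\xi-x_i\xi q_i\|=0$. Lemma 4.1, applied to $T_i=(\ell(p_i)-r(q_i))^2$, now forces
$$\lim_{\mathcal U}\sum_k\|p_ia_k\xi-a_k\xi q_i\|^2=0.$$
Since $\sum a_k^*a_k\to1$ strongly, parts (c) and (a) of Proposition 3.2 give
$$\tau(ze_{22})=\lim_{\mathcal U}\sum_k\|a_k\xi q_i\|^2=\lim_{\mathcal U}\sum_k\lambda_k^{-1}\|p_i\xi'a_k\|^2\le\lim_{\mathcal U}\|p_i\xi'\|^2=\lambda\,\tau(ze_{11}).$$
As $\lambda\le1$, this finishes the proof. ∎

**Lemma 4.3.** *For every $g\in M$, $\operatorname{dist}(g\xi,\mathrm U(M)\xi)\le3\|(1-g^*g)\xi\|$.*

*Proof.* Write $g=w|g|$. Both $\|(g-w)\xi\|$ and $\|(1-w^*w)\xi\|$ are at most $\|(1-g^*g)\xi\|$. If $w^*w$ is finite, put $e=w^*w$. Otherwise obtain $e$ by removing from $w^*w$ an infinite subprojection of arbitrarily small $\varphi$-measure. In both cases $1-e\sim1-wew^*$. So $we$ extends to a unitary $u$, and $\|(u-w)\xi\|\le2\|(1-e)\xi\|$. ∎

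**Proof of Theorem 2.2.**

*Part 1.* If $\Lambda(\theta)\neq\emptyset$, then $\omega_\theta$ or $\omega_{\theta^{-1}}$ is a limit of functionals $\sum\omega_{a_k\xi}$. So $\theta\in W(M)$ by Lemma 2.1. It remains to prove, for $\theta\in W(M)$, that
$$\Lambda(\theta)=\Lambda_\varphi(\theta).\tag{4.2}$$
By (3.2) it suffices to consider $\lambda\in[0,1]$. The inclusion $\supset$ is Proposition 4.2 for $\lambda>0$, and Proposition 3.2 for $\lambda=0$.

Conversely, a normalized $\lambda$-intertwiner gives (3.1) with $\eta_i=x_i\xi/\|x_i\xi\|$. If the families $(a_k)$ witness $0\in\Lambda(\theta)$, then
$$\sum\|\Delta^{1/2}a_k\xi\|^2=\psi\Big(\sum a_ka_k^*\Big)\to0.$$
A cluster point $\Psi$ of $\sum\omega_{a_k\xi}$ therefore extends $\omega_\theta$ and has $\nu_\Psi$ concentrated at $0$. Lemma 3.1 applies.

*Part 2.* For unitaries $u_i$, pointwise weak convergence $u_i^*xu_i\to\theta(x)$ implies pointwise strong convergence, by multiplicativity.

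Suppose $\lambda\in\Lambda(\theta)\cap(0,1]$. Take $(v_i)$ from Proposition 4.2. Lemma 4.3 gives unitaries with $u_i-v_i\to0$ strongly, so $u_i^*xu_i\to\theta(x)$. If $\lambda=1$, then moreover
$$\langle\zeta u_i,u_i\theta(\zeta)\rangle\approx\langle v_i^*\zeta,\theta(\zeta)u_i^*\rangle\approx\langle\theta(\zeta)v_i^*,\theta(\zeta)u_i^*\rangle\to\|\zeta\|^2 .$$
Thus $u_i^*\zeta u_i\to\theta(\zeta)$ for all $\zeta$, which means that $\theta$ is approximately inner. Conversely, such unitaries form a normalized $1$-intertwiner.

Suppose $0\in\Lambda(\theta)$, and let $g$ be the random sums of the witnessing families. By (4.1), for each $c\in C_\theta$,
$$\mathbb E\big(\langle cg\xi,g\xi\rangle+\|(1-g^*g)\xi\|^2\big)\to0 .$$
Lemma 4.3 gives a unitary $u_c$ with $\langle cu_c\xi,u_c\xi\rangle<1$. The net $(u_c\xi)$ is $\theta$-central, so $u_c^*xu_c\to\theta(x)$ for all $x$.

Conversely, suppose $u_i^*xu_i\to\theta(x)$ for all $x$. A cluster point $\Psi$ of $\omega_{u_i\xi}$ extends $\omega_\theta$, so $\theta\in W(M)$. Since $\|\Delta^{1/2}u_i\xi\|=1$, we have $\int\min(t,2)\,d\nu_\Psi(t)\le1$. So the support of $\nu_\Psi$ meets $[0,1]$, and Lemma 3.1 applies.

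*Part 3.* Let $(x_i),(y_j)$ be normalized intertwiners for $\theta,\theta'$. Then $\lim_i\lim_j\|x_iy_j\xi\|=1$. Hence ranks in $(0,\infty)$ multiply under composition. So $G(M)$ is a closed subgroup, and $\Lambda(\theta)\cap(0,\infty)$ is empty or a coset of it.

Suppose $0\in\Lambda(\theta)$ for some $\theta$, with witnessing families $(a_k)$. Let $\alpha\in W(M)$, and take families $(b_l)$ for $\alpha$ from Proposition 3.2. Consider the products $(b_la_k)$. For a fixed family $(b_l)$,
$$\Big\|\sum_{k,l}b_la_ka_k^*b_l^*\Big\|\to0,\qquad\sum_{k,l}a_k^*b_l^*xb_la_k\to\theta\Big(\sum_lb_l^*xb_l\Big).$$
An iterated limit gives $0\in\Lambda(\theta\alpha)$. Thus $0$, and by inversion $\infty$, belongs to the rank set of every weakly inner automorphism.

Finally, if $\Lambda(M)\neq\{1\}$, then $0\in\Lambda(M)$, by symmetry or by taking powers and using closedness. This proves part 3.

*Part 4.* We only need to show that $\Lambda(\theta)$ meets $(0,\infty)$ for $\theta\in W(M)$. This is clear if $\Lambda(M)=\{1\}$. Otherwise there is $\gamma\in G(M)\cap(0,1)$.

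Take $\eta_i=a_i\xi$ and $\lambda_i$ as in (3.1), and choose $\gamma_i\in\gamma^{\mathbb Z}$ with $\lambda_i\gamma_i\in[\gamma,1]$. For fixed $i$, let $(x_j)$ be a normalized $\gamma_i$-intertwiner for $\mathrm{id}$. As $j\to\infty$, we have $\omega_{a_ix_j\xi}\to\omega_{a_i\xi}$ on $A$, and
$$\|(\lambda_i\gamma_i)^{-1/2}\xi'a_ix_j-a_ix_j\xi\|\to\|\lambda_i^{-1/2}\xi'a_i-a_i\xi\| .$$
So every cluster point of $(\lambda_i\gamma_i)$ lies in $\Lambda_\varphi(\theta)$. This shift of eigenvalues is the one used in [M20]. ∎

## 5. A rank different from 1 forces the McDuff property

**Theorem 5.1.** *If some $\Lambda(\theta)$ contains a point different from $1$, then $M$ is McDuff.*

The main case is rank $0$, for which we first prove a local statement. Call $\zeta\in H$ *$\varphi$-bounded* if there is $C$ with $\|x\zeta\|\le C\|x\xi\|$ for all $x\in M$. The vectors $\xi y+y^*\xi$, with $y$ analytic for $\sigma^\varphi$, are $\varphi$-bounded and dense among the self-adjoint vectors.

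**Lemma 5.2.** *Suppose $0\in\Lambda(M)$. Let $\varphi$ be any faithful normal state, $F$ a finite set of self-adjoint $\varphi$-bounded vectors, and $\varepsilon>0$. There are a nonzero projection $p$ and self-adjoint contractions $a,b\in pMp$ such that*
$$\sum_{\zeta\in F}\ \sum_{z\in\{p,a,b\}}\|[z,\zeta]\|^2\le\varepsilon\varphi(p),\qquad\varphi(|[a,b]|^2)\ge\varphi(p).$$

*Proof.* We may assume $\xi\in F$.

*Step 1: a subfamily whose mass is much larger than its rank.* Apply Proposition 3.2 with $\theta=\mathrm{id}$ and $\lambda=0$. Fix $\delta>0$, and round each $\lambda_k$ up to the nearest number $e^{-n\delta}$, $n\in\mathbb Z$. The bounds in (a) persist. The family in (c) changes by at most $\delta\|\zeta\|/2$ in norm.

Let $B_n$ be the set of indices with rounded value $e^{-n\delta}$. Put
$$\mu_n=\sum_{k\in B_n}\|a_k\xi\|^2,\qquad\epsilon_n=\sum_{k\in B_n}\sum_{\zeta\in F}\|e^{n\delta/2}\zeta a_k-a_k\zeta\|^2 .$$
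Far enough along the net,
$$\sum_n\mu_n\ge\tfrac12,\qquad\sum_n\epsilon_n\le C_F\delta^2,\qquad\sum_{B_n\ne\emptyset}e^{-n\delta}\le\delta^2,$$
where $C_F$ depends only on $F$. The last inequality holds because $\max\lambda_k\to0$ and the sum is bounded by a geometric series. Hence some nonempty $B_n$ satisfies $\epsilon_n+e^{-n\delta}\le2(C_F+1)\delta^2\mu_n$.

Letting $\delta\to0$, we obtain a sequence of finite families $(a_k)$ and numbers $\lambda>0$ with the following properties. Writing $h=\sum a_k^*a_k$ and $\mu=\varphi(h)$,
$$\sum a_ka_k^*\le\lambda,\qquad\lambda=o(\mu),\qquad\sum_k\|\lambda^{-1/2}\zeta a_k-a_k\zeta\|^2=o(\mu)\quad(\zeta\in F).$$

*Step 2: two independent random sums.* Put $\check\zeta=\lambda^{-1/2}\zeta$ and $\hat\zeta=\operatorname{diag}(\zeta,\zeta)$. Consider the random row $y=(2\mu)^{-1/2}(g,g')$, and put $\hat h=(2\mu)^{-1}\operatorname{diag}(h,h)$. By (4.1),
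$$\mathbb E\|(y^*y-\hat h)\hat\xi\|^2\le\lambda/\mu\to0 .$$
Also $\mathbb E\|\check\zeta y-y\hat\zeta\|^2\to0$ for $\zeta\in F$. So we can choose values of $y$ with
$$y^*y\hat\xi\approx\hat h\hat\xi,\qquad\check\zeta y\approx y\hat\zeta\quad(\zeta\in F).\tag{5.1}$$
In particular $\|y\hat\xi\|\to1$. By $\varphi$-boundedness, $\|y\hat\zeta\|$ and $\|\check\zeta y\|$ stay bounded.

*Step 3: $|y|$ almost commutes with scalar matrices.* By (F3), $|y|\hat\xi\approx\hat\xi|y|$. Put $\alpha=|y|^{1/2}\hat\xi|y|^{1/2}$, a vector in the positive cone. The inequality $|s-\sqrt{ss'}|\le|s-s'|$ gives $\alpha\approx|y|\hat\xi$.

By (5.1), the functional $x\mapsto\langle\alpha x,\alpha\rangle$ on $M_2(M)$ is therefore asymptotically equal in norm to $x\mapsto\langle\hat\xi x,\hat h\hat\xi\rangle$. The latter is invariant under conjugation by every scalar unitary matrix $m$. The Powers–Størmer inequality gives $m\alpha\approx\alpha m$. Consequently
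$$|y|\,m\hat\xi\approx\alpha m\approx m\alpha\approx m\hat\xi\,|y|.\tag{5.2}$$

*Step 4: slicing.* Let $s_1,s_2\in M_2(\mathbb C)$ be anticommuting self-adjoint unitaries. Write $y=w|y|$, and put $E_t=1_{(t,\infty)}(y^*y)$ and $V_t=wE_t$. Then $\int\|V_t\hat\xi\|^2dt\to1$. By (F3), (5.1) and (5.2),
$$\int_0^\infty\Big(\sum_{\zeta\in F}\|\check\zeta V_t-V_t\hat\zeta\|^2+\sum_{j=1,2}\|[E_t,s_j\hat\xi]\|^2\Big)dt\to0 .$$
So we can choose $t$ such that $V=V_t$, $E=E_t$ and $\rho=\|V\hat\xi\|>0$ satisfy
$$\|\check\zeta V-V\hat\zeta\|=o(\rho)\quad(\zeta\in F),\qquad\|[E,s_j\hat\xi]\|=o(\rho).\tag{5.3}$$

*Step 5: conclusion.* Put $p=VV^*$, $a=Vs_1V^*$ and $b=Vs_2V^*$. The first relation in (5.3) and its adjoint give $\|[z,\check\zeta]\|=o(\rho)$ for $z=p,a,b$. They also give $\|p\check\xi\|=\|\check\xi V\|=\rho+o(\rho)$. Up to errors $o(\rho)$,
$$ab\,\check\xi=Vs_1Es_2\hat\xi V^*=Vs_1s_2\hat\xi V^*=-\,ba\,\check\xi .$$

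It remains to compute the norm of this vector. By (5.3), $E=V^*V$ commutes with $\hat\xi$ up to $o(\rho)$. Hence, again up to $o(\rho)$,
$$Es_1s_2\hat\xi=(Es_1\hat\xi)s_2=s_1\hat\xi Es_2=s_1Es_2\hat\xi=s_1s_2\hat\xi E .$$
Thus $\|Vs_1s_2\hat\xi V^*\|=\|Es_1s_2\hat\xi E\|=\rho+o(\rho)$, and $\|[a,b]\check\xi\|=2\rho+o(\rho)$. Multiplying all these estimates by $\lambda^{1/2}$ proves the lemma. ∎

**Proof of Theorem 5.1.** By inversion and Theorem 2.2(3), there are two cases.

*Case 1: $\lambda\in\Lambda(\theta)\cap(0,1)$.* Take $(v_i)$ from Proposition 4.2 and put $f_i=v_iv_i^*$. The net $x_{ij}=v_iv_j^*$ is centralizing. Since $v_j^*\zeta\approx\lambda^{1/2}\theta(\zeta)v_j^*$, we have $(1-v_i^*v_i)v_j^*\to0$ strongly. So $x_{ij}^*x_{ij}-f_j$, $x_{ij}x_{ij}^*-f_i$ and $f_i^2-f_i$ all tend to $0$ strongly.

If $M$ were not McDuff, $(f_i)$ would be strongly Cauchy. Its limit would be a central projection. This contradicts $\varphi(f_i)=\|\xi v_i\|^2\to\lambda$.

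*Case 2: $0\in\Lambda(M)$.* First, $M$ is of type III. Indeed, a normal semifinite trace $\tau$ satisfies $\tau(\sum a_k^*xa_k)\le\|\sum a_ka_k^*\|\,\tau(x)$ for $x\ge0$. Lower semicontinuity then forces $\tau(x)=0$ whenever $\tau(x)<\infty$.

Fix $F$ and $\varepsilon$ as in Lemma 5.2. For a projection $p$ and self-adjoint contractions $a,b\in pMp$, put
$$D_F(p,a,b)=\sum_{\zeta\in F}\big(\|[a,p\zeta p]\|^2+\|[b,p\zeta p]\|^2+8\|[p,\zeta]\|^2\big).$$
Consider the triples with $D_F(p,a,b)\le\varepsilon\varphi(p)$ and $\varphi(|[a,b]|^2)\ge\varphi(p)$. Order them by declaring a triple smaller than another if it is a direct summand of it. Chains converge strongly and both conditions pass to the limit. So there is a maximal triple $(p,a,b)$.

Suppose $q=1-p\ne0$. Then $qMq\cong M$, its standard form is $qHq$, and the vectors of $qFq$ are bounded for the restriction of $\varphi$. Lemma 5.2 gives a nonzero triple $(p',a',b')$ in $qMq$ with
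$$D_{qFq}(p',a',b')\le\varepsilon\varphi(p'),\qquad\varphi(|[a',b']|^2)\ge\varphi(p').$$
For $\zeta\in F$ put $\zeta_0=p\zeta p'+p'\zeta p$. Then
$$\|[p+p',\zeta]\|^2+\|\zeta_0\|^2=\|[p,\zeta]\|^2+\|[p',q\zeta q]\|^2,$$
while $\|[a+a',\zeta_0]\|^2+\|[b+b',\zeta_0]\|^2\le8\|\zeta_0\|^2$. By orthogonality of the corners,
$$D_F(p+p',a+a',b+b')\le D_F(p,a,b)+D_{qFq}(p',a',b').$$
The second condition is additive, so this contradicts maximality.

Hence $p=1$. Letting $(F,\varepsilon)$ vary gives centralizing nets with $\|[a,b]\xi\|\ge1$. ∎

## 6. Proofs of Theorem 1 and Corollary 4

**Proof of Theorem 1.** By Theorem 5.1, $\Lambda(\theta)=\{1\}$ for every $\theta\in W(M)$. Part (a) follows from Theorem 2.2(2). By Lemma 3.1 and (4.2), we also know:

$(\ast)$ *for every state $\Psi$ on $B(H)$ extending $\omega_{\mathrm{id}}$, the measure $\nu_\Psi$ is concentrated at $1$.*

(b) By Hahn–Banach, the left side is the maximum of $\Psi(T)$ over the states $\Psi$ extending $\omega_{\mathrm{id}}$. For a centralizing net with $\|x_i\xi\|=1$, all cluster points of $\omega_{x_i\xi}$ are such states. This proves $\ge$.

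The extensions of the pure state $\omega_{\mathrm{id}}$ form a closed face. So the maximum is attained at a pure state $\Psi$ of $B(H)$, which is a weak\* limit of vector states. By $(\ast)$, we can cut these vectors by spectral projections of $\Delta$ to obtain (3.1) with $\lambda_i=1$ and the same limit $\Psi$.

Let $t<\Psi(T)$. Proposition 3.2 and Lemma 4.1, applied to $T-t$, give a bounded centralizing net with $\lim\langle(T-t)x_i\xi,x_i\xi\rangle>0$. The norms $\|x_i\xi\|$ are eventually bounded below, so we can divide by them. This proves $\le$.

(c) Pass to a subnet along which $x_i^*x_i$ converges weakly. The limit is a scalar $c$, and $\omega_{x_i\xi}\to c\,\omega_{\mathrm{id}}$ on $A$. By $(\ast)$, $\|(1-1_V(\Delta))x_i\xi\|\to0$ for every neighbourhood $V$ of $1$.

The same holds for $x_i^*\xi$, and hence for $\xi x_i=Jx_i^*\xi$. Since $\xi x_i=\Delta^{1/2}x_i\xi$, we get $\|[x_i,\xi]\|\to0$. Then $\|[x_i,a\xi]\|\to0$ for all $a\in M$, and $M\xi$ is dense. ∎

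We recall Araki's theorem [Ar]. For $0<\lambda<1$, a factor with separable predual absorbs $R_\lambda$ if and only if it contains partial isometries $w_n$ with
$$w_n^2=0,\qquad w_n^*w_n+w_nw_n^*=1,\qquad\|\chi(w_n\,\cdot)-\lambda\chi(\cdot\,w_n)\|\to0\quad(\chi\in M_*).$$
The following consequence is close to Connes' local criterion in [C85].

**Lemma 6.1.** *If $M_*$ is separable and $0<\lambda<1$, then $\lambda\in G(M)$ if and only if $M\cong M\bar\otimes R_\lambda$.*

*Proof.* If $M\cong M\bar\otimes R_\lambda$, an off-diagonal matrix unit in the $n$-th tensor factor of $R_\lambda$ gives a $\lambda$-intertwiner for $\mathrm{id}$ that does not tend to $0$.

Conversely, let $\lambda\in G(M)$. Then $0\in\Lambda(M)$, so $M$ is of type III. By separability, Proposition 4.2 gives a sequence, which defines an isometry $v$ in the Ocneanu ultrapower $M^\omega$. Since $\varphi^\omega(v^kv^{*k})=\lambda^k\to0$, the element
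$$w=\sum_{k\ge0}v^{2k+1}(1-vv^*)v^{*2k}$$
satisfies $w^2=0$ and $w^*w+ww^*=1$. Each summand is represented by a $\lambda$-intertwiner along $\omega$, and this property passes to bounded $*$-strong limits in $M^\omega$.

As $M$ is of type III, $w$ lifts to partial isometries $w_n$ with the same two relations. The relation $\zeta w_n\approx\lambda^{1/2}w_n\zeta$ and its adjoint give Araki's condition for $\chi=\langle\cdot\,\zeta,\zeta\rangle$. ∎

Since $R_\infty\cong R_\lambda\bar\otimes R_\mu$ when $\log\lambda/\log\mu$ is irrational, $M$ absorbs $R_\infty$ if and only if $G(M)=\mathbb R_+^*$.

**Proposition 6.2.** *Let $M_1$ be non-McDuff. If $\theta_1\otimes\theta_2$ is weakly inner, then $\theta_1$ is approximately inner and $\Lambda(\theta_1\otimes\theta_2)\subset\Lambda(\theta_2)$.*

*Proof.* Use a product state. Let $(\eta_i,\lambda_i)$ satisfy (3.1) for $\theta_1\otimes\theta_2$, with $\omega_{\eta_i}\to\Psi$. The restriction $\Psi_j$ of $\Psi$ to $B(L^2(M_j))$ extends $\omega_{\theta_j}$. So both $\theta_j$ are weakly inner. Hence $\Lambda(\theta_1)=\{1\}$, and $\nu_{\Psi_1}$ is concentrated at $1$.

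We have $X=X_1\otimes1+1\otimes X_2$. The joint spectral measures of the $\eta_i$ concentrate where $X_1$ is near $0$ and $X$ is near $\log\lambda_i$. So $\nu_{\Psi_2}$ is concentrated at $\lim\lambda_i$. Apply Lemma 3.1 and (4.2). ∎

Corollary 4 follows from Proposition 6.2, Theorem 2.2(2) and Lemma 6.1. Its "if" directions are immediate.

## 7. Proof of Theorem 3(a)

Let $(R_{0,1},\tau)$ be the injective $\mathrm{II}_\infty$ factor. For $\mu>0$, choose an automorphism $\beta_\mu$ with $\tau\circ\beta_\mu=\mu\tau$. We claim that $\Lambda(\beta_\mu)=\{\mu\}$.

For an injective factor, $A$ is the minimal tensor product of $M$ and $M^{\mathrm{op}}$ [C76]. So $\beta_\mu$ is weakly inner. Its ranks lie in $(0,\infty)$, because $R_{0,1}$ is not of type III.

Let $(x_i)$ be a normalized $\lambda$-intertwiner and put $c=(\lambda/\mu)^{1/2}$. For every finite projection $e$ we have $\|ex_i-c\,x_i\beta_\mu(e)\|_2\to0$. If $c\neq1$, multiplying by $e$ on the left and $\beta_\mu(e)$ on the right gives $\|ex_i\beta_\mu(e)\|_2\to0$. Multiplying only on the right then gives $\|x_i\beta_\mu(e)\|_2\to0$. So $x_i\to0$ strongly, a contradiction. This proves the claim.

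By Proposition 6.2, $\mathrm{id}\otimes\beta_\mu$ on $N\bar\otimes R_{0,1}$ also has rank set $\{\mu\}$ for every non-McDuff $N$. For $\mu>1$ it is weakly inner but not a pointwise limit of inner automorphisms. So the inverse is needed in Theorem 2.

Now let $M$ be of type $\mathrm{III}_\lambda$, $0<\lambda\le1$, with separable predual. The inclusion $\subset$ in (C) always holds. If $M$ is not McDuff, (C) follows from Theorem 1(a).

Suppose $M$ is McDuff, so that $M\cong M\bar\otimes R_{0,1}$. Let $\tilde\beta_\mu\in\operatorname{Aut}(M)$ correspond to $\mathrm{id}\otimes\beta_\mu$. Then $\mu\in\Lambda(\tilde\beta_\mu)$, so $\tilde\beta_\mu$ is weakly inner. It is approximately inner exactly when $\mu\in G(M)$.

The module of $\tilde\beta_\mu$ is the flow of weights at time $\pm\log\mu$ [CT]. It is trivial exactly when $\mu\in S$, where $S=\lambda^{\mathbb Z}$ for $\lambda<1$ and $S=\mathbb R_+^*$ for $\lambda=1$. Thus (C) implies $S\subset G(M)$. By Lemma 6.1, this inclusion is equivalent to $M\cong M\bar\otimes R_\lambda$.

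Conversely, suppose $S\subset G(M)$, the case treated in [M20]. By Theorem 2.2(4), every $\theta\in W(M)$ lies in $\overline{\mathrm{Inn}}(M)\tilde\beta_\mu$ for some $\mu$. If $\mathrm{mod}(\theta)$ is trivial, then $\mu\in S\subset G(M)$. So $\theta$ is approximately inner. ∎

## 8. Proof of Theorem 3(b)

### The construction

By Krieger's theorem [Kr], there is an injective $\mathrm{III}_0$ factor $Q$ with the given flow of weights.

This flow has a $\{\pm1\}$-valued cocycle $c$ that is not a coboundary. To see this, represent it as a flow under a function, over an ergodic transformation $T$ of a non-atomic space $Y$. Suppose the endomorphism $b\mapsto(b\circ T)/b$ of the Polish group $L^0(Y,\{\pm1\})$ were onto. It would be open, so all asymptotically invariant sequences of sets would be trivial. This contradicts the Rokhlin lemma.

The cocycle $c$ is not the coboundary of a circle-valued function either, because the square of such a function would be constant.

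Write the continuous decomposition as $Q=Q_0\rtimes\mathbb R$. Let $\gamma$ be the extended modular automorphism that fixes $Q_0$ and multiplies the canonical unitary at time $s$ by $c_s$. Then $\gamma^2=\mathrm{id}$, $\gamma$ is outer, and $\mathrm{mod}(\gamma)$ is trivial [CT]. By [KST, Theorem 1], $\gamma$ is centrally trivial: $\gamma(y_n)-y_n\to0$ strongly for every centralizing sequence in $Q$.

Fix a $\gamma$-invariant faithful normal state $\varphi$ on $Q$. Call elements and vectors *even* or *odd* according to the sign by which $\gamma$ acts on them.

Let $(P,\tau)=L(\mathbb F_2)$ and let $K\subset\mathbb F_2$ have index two. Let $\alpha\in\operatorname{Aut}(P)$ multiply the group unitaries by $1$ on $K$ and by $-1$ off $K$. Fix a group unitary $u$ with $\alpha(u)=-u$. Define
$$N=P\bar\otimes Q,\qquad M=N^{\alpha\otimes\gamma},\qquad\theta=\operatorname{Ad}(u^*\otimes1)|_M,\qquad\xi=(\tau\otimes\varphi)^{1/2}.$$

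The conjugation action of $K$ on $\mathbb F_2\setminus\{e\}$ has cyclic stabilizers, and $K$ is nonamenable. So no multiple of the representation on $\ell^2(\mathbb F_2\setminus\{e\})$ has almost invariant vectors. In particular $L(K)'\cap P=\mathbb C$.

### The flow of weights and the module

The continuous core of $M$ is $c(M)=(P\bar\otimes c(Q))^{\alpha\otimes\tilde\gamma}$, where $\tilde\gamma$ is the canonical extension of $\gamma$.

A central element of $c(M)$ commutes with $L(K)\otimes1$, so it has the form $1\otimes z$. It commutes with $1\otimes q$ for even $q\in c(Q)$, and with $u\otimes q$ for odd $q$. So $z$ is central in $c(Q)$. Conversely, $\tilde\gamma$ fixes the centre of $c(Q)$. Thus
$$Z(c(M))=1\otimes Z(c(Q)),$$
compatibly with the dual actions.

So $M$ is a type $\mathrm{III}_0$ factor with the given flow of weights. The canonical extension of $\theta$ is the restriction of $\operatorname{Ad}(u^*\otimes1)$, so $\mathrm{mod}(\theta)$ is trivial.

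### $\theta$ is weakly inner

Let $A_Q\cong Q\otimes_{\min}Q^{\mathrm{op}}$ be the algebra $A$ associated with $Q$. It is simple, being a minimal tensor product of simple C\*-algebras.

The standard implementation $U$ of $\gamma$ induces $\gamma\otimes\gamma^{\mathrm{op}}$ on $A_Q$. This automorphism is outer, since it is outer on $Q\bar\otimes Q^{\mathrm{op}}$. Crossed products of simple C\*-algebras by outer actions of finite groups are simple [Ki]. So $C^*(A_Q,U)\cong A_Q\rtimes\mathbb Z/2$.

Compose the vector state of $\varphi^{1/2}$ with the dual automorphism, and extend the result to $B(L^2(Q))$. We obtain a state $\Psi$ that agrees with $\omega_{\varphi^{1/2}}$ on $A_Q$ and satisfies $\Psi(U)=-1$. By (F2), $\Psi$ is a limit of normal states $\Psi_i$ supported on the odd subspace, whose marginals converge in norm to $\varphi$.

Let $\Phi$ be a cluster point of the states $\omega_{u\tau^{1/2}}\otimes\Psi_i$ on $B(L^2(N))$. Both its marginals equal $\tau\otimes\varphi$. On elementary tensors, and hence for all $x,y\in N$ by (F1),
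$$\Phi(\ell(x)r(y))=\langle(u^*\otimes1)x(u\otimes1)\xi y,\xi\rangle .$$
The tensor product of $u\tau^{1/2}$ with an odd vector lies in $L^2(M)$. So $\Phi$ is supported on $L^2(M)$. Taking $x,y\in M$ and applying Lemma 2.1 shows that $\theta\in W(M)$.

### $\theta$ is not approximately inner

Suppose that unitaries $x_n\in M$ form a $1$-intertwiner for $\theta$. Put $w_n=x_n(u^*\otimes1)\in N$. Then
$$(\alpha\otimes\gamma)(w_n)=-w_n,\qquad\|[w_n,\xi]\|\to0,\qquad[w_n,a]\to0\ \text{strongly for all }a\in M .$$
The vectors $w_n\xi$ are almost invariant under conjugation by $K$. Hence $w_n-1\otimes y_n\to0$ strongly, where $y_n=(\tau\otimes\mathrm{id})(w_n)$. The contractions $y_n$ are odd, and they satisfy $\|y_n\varphi^{1/2}\|\to1$ and $\|[y_n,\varphi^{1/2}]\|\to0$.

Take $a=1\otimes q$ for even $q\in Q$, and $a=u\otimes q$ for odd $q$. This shows that $[y_n,q]\to0$ strongly for all $q\in Q$. Together with $\|[y_n,\varphi^{1/2}]\|\to0$, it follows that $(y_n)$ is centralizing. But $\gamma(y_n)=-y_n$, which contradicts the central triviality of $\gamma$. ∎

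**Remark.** This factor $M$ is McDuff, by Theorem 1(a). A rank $\mu\in(0,\infty)$ of $\theta$ would give $\theta\in\overline{\mathrm{Inn}}(M)\tilde\beta_\mu$. A properly ergodic flow is faithful, so triviality of the module would force $\mu=1$, which we have excluded. Hence $\Lambda(\theta)=\{0,\infty\}$ and $\Lambda(M)=\{0,1,\infty\}$. So the exception in Theorem 2.2(4) is necessary.

The same reasoning shows that (C) holds for every $\mathrm{III}_0$ factor with separable predual and $\Lambda(M)=\{1\}$. We do not classify which of the remaining $\mathrm{III}_0$ factors satisfy (C).
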